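\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{THE COMPLETE SET OF UNBOUNDED FROM BELOW DIRECTIONS IN THE MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tree-level potential of the minimal supersymmetric standard model can be unbounded from below (UFB). We show that the known bounds against this are not sufficient, even for flavor-diagonal soft terms. We then determine exactly the leading large-field behavior of the potential in all 49 complex scalars, for arbitrary soft masses and trilinear matrices. The resulting criterion for boundedness is necessary and sufficient, except on its own boundary. It contains a new bound on $A_b-A_\tau$ and a strengthening of the Casas--Dimopoulos bound on lepton flavor violation. Under explicit flavor-blind assumptions we prove that the first is nearly optimal and the second is optimal.
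\end{abstract}

\section{Introduction}

A scalar potential must be bounded from below before one can ask which of its minima is the vacuum. In the Standard Model the sign of one quartic coupling settles this at tree level. In the minimal supersymmetric standard model (MSSM) the quartic part of the potential is never negative, but it vanishes on a large set of flat directions. Near them the soft terms decide whether the potential rises or falls. Unbounded from below (UFB) directions, together with charge and color breaking (CCB) minima \cite{Frere}, therefore restrict the soft terms.

Let us fix the notation and recall the known bounds. The doublets are $H_1=(H_1^0,H_1^-)$, $H_2=(H_2^+,H_2^0)$, $Q=(u_L,d_L)$ and $L=(\nu,e_L)$, with $a\cdot b=a^1b^2-a^2b^1$. The singlets are $u,d,e$. We regard $u_L,d_L$ as color$\times$flavor matrices, $u,d$ as flavor$\times$color matrices, $\nu,e_L$ as rows and $e$ as a column. A color trace is understood in products like $QY_uu$, and all norms are Euclidean. The sfermions are collectively called $\chi$, and $\phi=(\chi,H_1,H_2)\in\mathbb C^{49}$. The superpotential is
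\begin{equation}
W=H_1\cdot P_1+H_2\cdot P_2+\mu H_1\cdot H_2,\qquad
P_1=QY_dd+LY_ee,\quad P_2=QY_uu ,
\end{equation}
and the tree-level potential is $V=V_F+V_D+V_{\rm soft}$, with
\begin{subequations}
\begin{align}
V_F&=|P_1+\mu H_2|^2+|P_2-\mu H_1|^2+G,\\
V_D&=\tfrac12\sum_a g_a^2(\phi^\dagger\tau^a\phi)^2,\\
V_{\rm soft}&=m^2(\chi)+m_{H_1}^2|H_1|^2+m_{H_2}^2|H_2|^2\nonumber\\
&\quad+2\re\left(H_1\cdot S_1+H_2\cdot S_2-m_3^2\,H_1\cdot H_2\right).
\end{align}
\end{subequations}
Here $S_1=QT_dd+LT_ee$, $S_2=QT_uu$, and $m^2(\chi)$ is the Hermitian form given by the five sfermion mass matrices. $G$ is the sum of the squared norms of the sfermion F-terms,
\begin{align}
F_{d_L}&=H_1^0Y_dd+H_2^+Y_uu, & F_{e_L}&=H_1^0Y_ee,\nonumber\\
F_{u_L}&=-H_1^-Y_dd-H_2^0Y_uu, & F_\nu&=-H_1^-Y_ee,\label{Fterms}\\
F_u&=(H_2\cdot Q)Y_u,\quad F_d=(H_1\cdot Q)Y_d, & F_e&=(H_1\cdot L)Y_e .\nonumber
\end{align}
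We assume only that the gauge couplings are nonzero and the Yukawa matrices $Y_f$ are invertible. The mass matrices need not be positive, and the $T_f$ are arbitrary complex matrices. In a basis where $Y_f={\rm diag}(\lambda_{f_i})$, with $\lambda_{f_i}>0$, we write $(T_f)_{ii}=A_{f_i}\lambda_{f_i}$. Also $m_{1,2}^2=m_{H_{1,2}}^2+|\mu|^2$ and $m_3^2=-B\mu$.

The standard classification is that of Casas, Lleyda and Mu\~noz \cite{CLM}, reviewed by Casas \cite{Casas}. It has three UFB directions. The first two, UFB-1 and UFB-2, involve the neutral Higgs fields and a sneutrino. The third, UFB-3, develops an idea of Komatsu \cite{Komatsu}: charged sleptons cancel the $H_1$ F-term, and boundedness requires
\begin{equation}
m_{H_2}^2+m_{L_i}^2\ge0 .\label{komatsu}
\end{equation}
These bounds and two CCB bounds were presented as a complete set. The argument rests on two statements: that trilinear terms do not matter along UFB directions, and that the deepest directions involve only one trilinear term.

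Casas and Dimopoulos \cite{CD} found that an off-diagonal trilinear term does produce UFB directions, by means of a finite Higgs value. They stated that this mechanism is not available for diagonal couplings. Abel and Savoy \cite{AS} extended the list of directions of the UFB-3 type. Later studies treat selected sets of fields, analytically \cite{LeMouel,Hollik} or numerically \cite{Vevacious,HWW}, or compute lifetimes \cite{Park}. The flat directions themselves are well understood \cite{GKM,He}. However, we know of no earlier criterion for boundedness that has been proved necessary and sufficient in the whole field space. The difficulty is that $V$ may fall along curves on which different fields grow at different rates, while it rises along the rays that those curves approach.

Here we obtain such a criterion. Section 2 collects the general properties of $V$ at large fields. Section 3 states and proves the complete set of UFB conditions. Section 4 gives two explicit flavor-diagonal directions: a deeper version of UFB-3 and a new one, UFB-4. In section 5 we show that both statements above fail and that UFB-4 is nearly optimal for flavor-blind soft terms. Section 6 deals with flavor mixing. Radiative corrections and the limits of the analysis are discussed in section 7.

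\section{The potential at large fields}

The quantity that we will compute is
\begin{equation}
\kappa=\liminf_{|\phi|\to\infty}\frac{V(\phi)}{|\phi|^2}.
\end{equation}
If $\kappa<0$ the potential is UFB. If $\kappa>0$ it grows in every direction and has a global minimum. The marginal value $\kappa=0$ is compatible with either behavior (see sect.~4).

A configuration is D-flat when
\begin{gather}
u_Lu_L^\dagger+d_Ld_L^\dagger-u^\dagger u-d^\dagger d\propto\mathbf 1_3,\qquad
\sum_{{\rm doublets}\ a}aa^\dagger\propto\mathbf 1_2,\nonumber\\
\tfrac16|Q|^2-\tfrac23|u|^2+\tfrac13|d|^2-\tfrac12|L|^2+|e|^2+\tfrac12|H_2|^2-\tfrac12|H_1|^2=0 .\label{Dflat}
\end{gather}
The sum of the squared fields weighted by electric charge then vanishes as well. We will use three general properties.

\begin{enumerate}
\item[{\bf 1}] \emph{The trilinear terms are controlled by the F-terms.} From (\ref{Fterms}),
\begin{equation}
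H_1\cdot S_1+H_2\cdot S_2=\tr F_uY_u^{-1}T_uu+\tr F_dY_d^{-1}T_dd+F_eY_e^{-1}T_ee .\label{tri}
\end{equation}
The modulus of this is at most a constant times $\sqrt G\,|\phi|$. Hence $V\ge\frac12V_F+V_D-C|\phi|^2$ for some constant $C$, and $\kappa>-\infty$.

\item[{\bf 2}] \emph{Dangerous sequences are almost flat.} Suppose that $t=|\phi|\to\infty$ with $V=O(t^2)$. By property 1, every F-term and every D-term is $O(t)$. So any limit of $\phi/t$ is D-flat and has $P_1=P_2=G=0$. Moreover, each term of (\ref{tri}) is $o(t^2)$ if its singlet $u$, $d$ or $e$ is $o(t)$.

\item[{\bf 3}] \emph{Small D-terms can be removed at no cost.} Let $\phi_0$ be D-flat with $P_1=P_2=G=0$. For a fixed vector $\delta$, along $t\phi_0+\delta$ we have $V-V_D=c\,t^2+O(t)$. The coefficient $c$ depends on $\delta$ only through the first variations at $\phi_0$ of the trilinear terms and of the F-terms of the cubic part of $W$.

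These variations vanish for $\delta=\tau^a\phi_0$, because the trilinear terms are gauge invariant and the F-terms are covariant and zero at $\phi_0$. We may therefore subtract from $\delta$ its orthogonal projection on the complex span of the $\tau^a\phi_0$, without changing $c$. The D-terms are then $O(1)$, and $V=c\,t^2+O(t)$. This is the linearized form of the usual appeal to complexified gauge transformations \cite{complex}.
\end{enumerate}

\section{The complete set of UFB constraints}

There are three conditions. They correspond to both Higgs doublets, only $H_2$, or neither of them growing with the flat direction.

\begin{description}
\item[Condition I] \mbox{}\\
Let $m_\ell^2$ be the smallest eigenvalue of the matrix $m_L^2$. For all $0\le x\le1$,
\begin{equation}
U_{\rm I}\equiv m_2^2+m_1^2x^2-2|m_3^2|x+m_\ell^2(1-x^2)\ge0 .
\end{equation}

\item[Condition II] \mbox{}\\
Let $h>0$, and let $\chi$ have $u=u_L=0$ and $P_1=0$. Suppose that $\chi$ together with $H_2=(0,h)$ is D-flat, $H_1$ being left out of (\ref{Dflat}). For all such $(h,\chi)$ and all $H_1\in\mathbb C^2$,
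\begin{align}
U_{\rm II}\equiv{}&m_{H_2}^2h^2+m^2(\chi)+|H_1^0|^2\left(|Y_dd|^2+|d_LY_d|^2\right)+|H_1|^2|Y_ee|^2\nonumber\\
&+|(H_1\cdot L)Y_e|^2+|H_1^-|^2\,\frac{|d_LY_dd|^2}{h^2+|d_L|^2}+2\re H_1\cdot S_1\ \ge0 .\label{U2}
\end{align}

\item[Condition III] \mbox{}\\
Let $\chi$ be D-flat by itself, with $P_1=P_2=0$. For all such $\chi$ and all $H_1,H_2\in\mathbb C^2$,
\begin{equation}
U_{\rm III}\equiv m^2(\chi)+G+2\re\left(H_1\cdot S_1+H_2\cdot S_2\right)\ge0 .
\end{equation}
\end{description}

\noindent
Our main result is that \emph{$\kappa\ge0$ if and only if conditions I, II and III hold.} Adding $c|\phi|^2$ to $V$ shifts $\kappa$ and all the squared masses by $c$, so an equivalent statement is
\begin{equation}
\kappa=\min\left\{\ \inf\frac{U_{\rm I}}2,\quad
\inf\frac{U_{\rm II}}{h^2+|\chi|^2},\quad
\inf_{\chi\ne0}\frac{U_{\rm III}}{|\chi|^2}\ \right\}.\label{kappa}
\end{equation}

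Condition I is the large-field form of UFB-1 and UFB-2. Condition II reduces to (\ref{komatsu}) when $\chi$ is a sneutrino, and condition III includes the UFB bounds of ref.~\cite{CD}. The gauge couplings have dropped out, and $\mu$, $B$ and $m_{H_1}^2$ appear only in condition I. Notice also that $U_{\rm II}$ and $U_{\rm III}$ are quadratic polynomials in the free Higgs components. These can be eliminated by solving a $2\times2$ or $4\times4$ linear system.

\subsection*{Necessity}

For each admissible configuration we give a curve with $|\phi|$ of order $t$ on which $V/t^2$ tends to $U$, or to a smaller number.

For condition I take $|H_2^0|=t$, $|H_1^0|=xt$, and $|\nu|^2=(1-x^2)t^2$ along the lightest eigenvector of $m_L^2$. With a suitable Higgs phase, $V=t^2U_{\rm I}$.

For condition III take $\phi=(t\chi,H_1,H_2)$. The sfermions contribute neither to the Higgs F-terms nor to the D-terms, so $V=t^2U_{\rm III}+V(0,H_1,H_2)$.

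For condition II let $\phi_0$ consist of $\chi$ and $H_2=(0,h)$. Suppose first that one of $d,e,d_L$ is nonzero. A variation of $d_L$, $e_L$ or $d$, respectively, can then be chosen so that
\[
\delta(d_LY_dd+e_LY_ee)=-\mu h .
\]
It leaves the upper component of $P_1$ equal to zero, so it cancels $P_1+\mu H_2$ at order $t$. Include also in $\delta$ the given $H_1$ and an arbitrary $u$. The coefficient $c$ of property 3 is then (\ref{U2}), with the term containing the fraction replaced by $|X|^2+|y|^2$, where
\[
X=H_1^-Y_dd+hY_uu,\qquad y=d_LY_uu .
\]
As $u$ varies, $(X,y)$ sweeps out the hyperplane $\tr(d_LX)-hy=H_1^-\,d_LY_dd$. The squared distance from this hyperplane to the origin is precisely that term. Hence $c=U_{\rm II}$ for the best $u$.

If $d=e=d_L=0$, the electric charge condition gives $e_L=0$. Then $\chi$ is a sneutrino with $|\nu|=h$, and $U_{\rm II}$ is smallest at $H_1=0$. Here we use the UFB-3 curve. Choose a row $a$ and a column $b$ with
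\[
\nu a^\dagger=0,\qquad Y_eb\propto a^\dagger,\qquad |a|=|b|,\qquad aY_eb=-\mu h .
\]
Set $H_2^0=th$, $e_L=\sqrt t\,a$, $e=\sqrt t\,b$, and multiply $\nu$ by $(t^2+t|a|^2/h^2)^{1/2}$. All F- and D-terms vanish, and $V=t^2\,[m_{H_2}^2h^2+m^2(\nu)]+O(t)$.

\subsection*{Sufficiency}

Assume conditions I--III. The curves above show that $\kappa<\infty$, so there is a sequence with $t=|\phi|\to\infty$ and $V/t^2\to\kappa$. Property 2 applies to it. We pass freely to subsequences, so that bounded quantities converge, and we make gauge transformations along the sequence. A hat denotes the limit of a field divided by $t$. There are three cases.

\begin{description}
\item[(a) $H_1$ and $H_2$ bounded] \mbox{}\\
Dropping $V_D$ and the Higgs F-terms gives $V/t^2\ge U_{\rm III}(\chi/t,H_1,H_2)+o(1)$. The limit $\hat\chi$ is admissible in condition III, so $\kappa\ge0$.

\item[(b) $H_1$ bounded, $|H_2|\to\infty$] \mbox{}\\
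Rotate to $H_2=(0,k)$ with $k>0$, and let $k/t\to h\ge0$. Since $F_u$ and $F_{u_L}$ are $O(t)$, both $u_L$ and $u$ are $O(t/k)$. Thus $\hat u_L=\hat u=0$ and $H_2\cdot S_2=o(t^2)$.

The lower component of $P_2-\mu H_1$ is $\Phi=d_LY_uu-\mu H_1^-$. It satisfies
\[
\tr(d_LF_{u_L})+k\Phi=-H_1^-(d_LY_dd+\mu k).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
|F_{u_L}|^2+|\Phi|^2\ge|H_1^-|^2\,\frac{|d_LY_dd+\mu k|^2}{k^2+|d_L|^2}.
\end{equation}
Keep these two F-terms, together with $F_{d_L},F_d,F_{e_L},F_\nu,F_e$ and the soft terms. Dividing by $t^2$ we obtain $\kappa\ge U_{\rm II}(h,\hat\chi,H_1)$, where the fraction in (\ref{U2}) is read as zero if $h=\hat d_L=0$. For $h>0$ this gives $\kappa\ge0$.

If $h=0$, then $\hat\nu\ne0$. Otherwise the $SU(2)$ condition would remove all doublets, and the remaining $\hat d,\hat e$ could not cancel the hypercharge D-term. Now take $h'>0$ and multiply $\hat\nu$ by $(1+h'^2/|\hat\nu|^2)^{1/2}$. This configuration is admissible in condition II. Its $U_{\rm II}$ tends to $U_{\rm II}(0,\hat\chi,H_1)$ as $h'\to0$, so again $\kappa\ge0$.

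\item[(c) $|H_1|\to\infty$] \mbox{}\\
Rotate to $H_1=(k,0)$ with $k>0$. The F-terms (\ref{Fterms}) give
\begin{gather}
e,\ e_L,\ d_L=O(t/k),\qquad H_2^0u=O(t),\nonumber\\
kY_dd+H_2^+Y_uu=O(t),\qquad H_2^+d_L-H_2^0u_L=O(t).\label{est}
\end{gather}

\emph{Suppose first that $\hat H_2^0\ne0$.} Then (\ref{est}) gives $u=O(1)$, and next $d,u_L=O(t/k)$. All charged sfermions are therefore $O(t/k)$, and all trilinear terms are $o(t^2)$. D-flatness gives $\hat H_2^+=0$ and $|\hat H_2^0|^2=|\hat H_1^0|^2+|\hat\nu|^2$.

If $\hat H_1^0=0$, dropping $V_F+V_D$ leaves $\kappa\ge m_{H_2}^2|\hat H_2^0|^2+m^2(\hat\nu)$. This is nonnegative by condition II. If $\hat H_1^0\ne0$, the charged sfermions are $O(1)$. The lower component of $P_1+\mu H_2$ is then $\mu H_2^0+O(1)$, and the upper component of $P_2-\mu H_1$ is $-\mu k+O(1)$. Hence $\kappa\ge|\hat H_2^0|^2U_{\rm I}\ge0$, with $x=|\hat H_1^0/\hat H_2^0|$.

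\emph{Suppose now that $\hat H_2^0=0$.} The lower components of all doublets vanish in the limit, so by the $SU(2)$ condition the upper ones do too. Only $\hat u$ and $\hat d$ survive. With $N_u=\hat u^\dagger\hat u$ and $N_d=\hat d^\dagger\hat d$, eq.~(\ref{Dflat}) and $|\hat\phi|=1$ give
\[
N_u+N_d=\tfrac13\mathbf 1_3,\qquad \tr N_u=\tfrac13 .
\]
In particular $\hat u$ and $\hat d$ are both nonzero. From (\ref{est}) we get $H_2^0=O(1)$, a finite limit $H_2^+/k\to\rho\ne0$, and a finite limit $kd_L/t\to q$. These satisfy
\begin{equation}
Y_d\hat d+\rho Y_u\hat u=0,\qquad qY_u\hat u=0 .\label{exc}
\end{equation}
The second relation follows on multiplying $d_LY_uu=O(t)$, the lower component of $P_2-\mu H_1$, by $k/t^2$ and using $k=o(t)$. Since $(H_1\cdot Q)/t\to q$ and $(H_2\cdot Q)/t\to\rho q$, we find
\begin{equation}
\kappa\ge E\equiv m^2(\hat\chi)+|qY_d|^2+|\rho|^2|qY_u|^2+2\re\left(qT_d\hat d+\rho\,qT_u\hat u\right).
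\end{equation}

It remains to show that $E$ is a limit of values of $U_{\rm III}$. For small $\epsilon>0$, a Hermitian color matrix $\Omega$ near $\mathbf 1_3$ and a real $s$ near 1, set
\begin{gather*}
u=s\hat u\Omega,\qquad d=\hat d\Omega,\qquad d_L=\epsilon\Omega^{-1}q,\qquad |\nu|=|d_L|,\\
H_1=(1/\epsilon,\,0),\qquad H_2=(\rho/(s\epsilon),\,0),
\end{gather*}
with the other fields zero. By (\ref{exc}), $P_1=P_2=F_{d_L}=0$. The $SU(2)$ condition holds for these sfermions, and their color and hypercharge conditions hold if
\begin{equation}
\Omega(s^2N_u+N_d)\Omega-\epsilon^2\Omega^{-1}qq^\dagger\Omega^{-1}=\tfrac13\mathbf 1_3,\qquad
s^2\,\tr(\Omega N_u\Omega)=\tfrac13 .\label{ift}
\end{equation}
At $\epsilon=0$ these equations are solved by $\Omega=\mathbf 1_3$, $s=1$. Their linearization there gives $\delta\Omega=-3N_u\,\delta s$ and then $\tr(N_uN_d)\,\delta s=0$. But $\tr(N_uN_d)=|\hat d\hat u^\dagger|^2$, and $\hat d\hat u^\dagger=-\rho Y_d^{-1}Y_u\hat u\hat u^\dagger\ne0$. So the linearization is invertible.

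By the implicit function theorem, (\ref{ift}) has a solution with $\Omega\to\mathbf 1_3$ and $s\to1$ as $\epsilon\to0$. These configurations are admissible in condition III, and $U_{\rm III}\to E$ along them. Therefore $\kappa\ge E\ge0$.
\end{description}

\noindent
The three cases exhaust all possibilities, which completes the proof.

\section{Explicit flavor-diagonal UFB constraints}

In conditions II and III, a Higgs field that stays finite changes the coefficient of $t^2$. We now exhibit two consequences of such a Higgs value in the flavor-diagonal case. We give the exact potential at finite fields, since this is what one needs when the parameters run.

\begin{description}
\item[UFB-3] \mbox{}\\
Take diagonal soft terms, $H_2^0=h>0$ and $\lambda=\lambda_{e_j}$. The direction of refs.~\cite{CLM,Casas} has $H_1=0$, $\lambda e_{Lj}e_j=-\mu h$, $|e_{Lj}|=|e_j|$, and a sneutrino $\nu_i$, $i\ne j$, with
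\[
|\nu_i|^2=n^2\equiv h^2+\frac{|\mu|h}{\lambda}-\frac{4m_{L_i}^2}{g'^2+g_2^2}.
\]
For $n^2\ge0$ its potential is
\begin{equation}
V_{\rm UFB-3}=(m_{H_2}^2+m_{L_i}^2)h^2+\frac{|\mu|}{\lambda}M^2h-\frac{2m_{L_i}^4}{g'^2+g_2^2},
\end{equation}
where $M^2=m_{L_j}^2+m_{e_j}^2+m_{L_i}^2$.

This direction is in general not stationary in $H_1$. Switch on $H_1^0=k$ and take $|\nu_i|^2=n^2-|k|^2$. The D-terms are unchanged and the $H_1$ F-term remains zero. The potential changes by
\[
(m_1^2-m_{L_i}^2+2\lambda|\mu|h)|k|^2+2\re[(B-A_{e_j})\mu hk].
\]
Minimizing in $k$,
\begin{equation}
V=V_{\rm UFB-3}-\frac{|B-A_{e_j}|^2|\mu|^2h^2}{m_1^2-m_{L_i}^2+2\lambda|\mu|h}.\label{ufb3new}
\end{equation}
This holds whenever the denominator is positive and the minimizing $k$ has $|k|^2\le n^2$. For $\mu\ne0$ both are true at large $h$, where $|k|\to|B-A_{e_j}|/2\lambda$.

So the coefficient $M^2$ of the term that opposes the instability is replaced by $M^2-\frac12|B-A_{e_j}|^2$, also for universal soft terms. The same fields enter the leptonic CCB-2 bound of ref.~\cite{CLM}, which is evaluated at the scale $A/\lambda$. Eq.~(\ref{ufb3new}) shows that they also lower the UFB-3 valley at arbitrarily large $h$.

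This settles the remark about $\kappa=0$. Take a common sfermion mass $m$, $T_f=AY_f$, $m_{H_2}^2=-m^2$, $\mu\ne0$ and $m_1^2\ge m^2+|B|^2$. Condition I holds, and sect.~5 shows that II and III hold, with equality in (\ref{komatsu}). Thus $\kappa=0$. By (\ref{ufb3new}), $V\to-\infty$ linearly if $|B-A|^2>6m^2$. On the other hand, with no soft terms $\kappa=0$ and $V\ge0$.

\item[UFB-4] \mbox{}\\
The soft terms are now arbitrary, and $Y_d,Y_e$ are diagonal. Choose two different flavors $f,f'$ among $d,s,b,e,\mu,\tau$. Give their left- and right-handed sfermions equal moduli, with
\begin{equation}
\lambda_ff_Lf_R=-\lambda_{f'}f'_Lf'_R=p>0 .
\end{equation}
Two squark flavors are placed in different colors. The two contributions to the $H_1$ F-term cancel, but the two trilinear terms do not unless $A_f=A_{f'}$.

Add $H_1^0=k$ and a sneutrino $\nu_n$, of a generation not used by a charged slepton, with $|\nu_n|^2=p/\lambda_f+p/\lambda_{f'}-|k|^2$. All D-terms vanish, and
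\begin{align}
V_{\rm UFB-4}={}&p\left[\frac{M_f^2}{\lambda_f}+\frac{M_{f'}^2}{\lambda_{f'}}+2(\lambda_f+\lambda_{f'})|k|^2+2\re\big((A_f-A_{f'})k\big)\right]\nonumber\\
&+(m_1^2-m_{L_n}^2)|k|^2,\label{V4}
\end{align}
where $M_f^2=m_{f_L}^2+m_{f_R}^2+m_{L_n}^2$. Off-diagonal soft terms contribute only if $f$ and $f'$ are both leptons. Their contribution is odd under $(f_L,f_R)\to-(f_L,f_R)$, so it can be taken nonpositive.

The bracket in (\ref{V4}) is $U_{\rm III}/p$. Minimizing it in $k$ and letting $p\to\infty$, we conclude that $V$ is UFB unless
\begin{equation}
|A_f-A_{f'}|^2\le2(\lambda_f+\lambda_{f'})\left(\frac{M_f^2}{\lambda_f}+\frac{M_{f'}^2}{\lambda_{f'}}\right).\label{ufb4}
\end{equation}
The bound is most useful for comparable Yukawa couplings, as for $b$ and $\tau$. It involves neither $\mu$ nor the Higgs masses. By contrast, the traditional CCB bound $|A_f|^2\le3(m_{f_L}^2+m_{f_R}^2+m_1^2)$ becomes arbitrarily weak as $m_1^2$ grows.

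For $b,\tau$, the section $\nu_n=0$ of this valley lies in one of the field sets minimized numerically in ref.~\cite{HWW}. It is the sneutrino that lets the valley run to infinity.
\end{description}

\section{Constraints on the flavor-blind parameter space}

In this section each mass matrix is a multiple of the identity and $T_f=A_fY_f$. The Yukawa matrices, and hence the quark mixing, are arbitrary. We write
\[
r=\lambda_b/\lambda_\tau,\quad K=m_{H_2}^2+m_L^2,\quad M_q^2=m_Q^2+m_d^2+m_L^2,\quad M_l^2=2m_L^2+m_e^2 .
\]

\subsection*{The earlier bounds are not sufficient}

Let all sfermions and $H_1$ have soft mass $m$, and take
\[
A_u=0,\qquad A_d=-A_e=A,\qquad \tfrac52m<|A|<3m,\qquad \tfrac23\le r\le\tfrac32 .
\]
The right side of (\ref{ufb4}) for $b,\tau$ is $6m^2(1+r)^2/r\le25m^2$. The left side is $4|A|^2>25m^2$. So $V$ is UFB, whatever the values of $\mu$, $m_3^2$ and $m_{H_2}^2$.

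Write $W_d=H_1\cdot QY_dd$ and $W_e=H_1\cdot LY_ee$, and let $\mathcal S$ be the set where $W_dW_e=0$. It contains UFB-1,2,3 and every direction with a single nonzero trilinear term, the class on which the CCB analysis of refs.~\cite{CLM,Casas} is based. It also contains the stop--sbottom directions of ref.~\cite{Hollik}. We claim that no point of $\mathcal S$ lies below the electroweak minimum, provided $\epsilon=\frac23|A\mu|+|m_3^2|+|m_{H_2}^2|$ is small and $m_2^2<0$.

The argument adapts the one behind the classical bound $|A|\le3m$ \cite{Frere}. Let $F^{(0)}$ be the F-terms at $\mu=0$, and let $\phi'$ collect all fields except $H_2$. Euler's identity gives
\begin{align*}
3W_d&=H_1F^{(0)}_{H_1}+QF^{(0)}_Q+dF^{(0)}_d-uF^{(0)}_u&&\text{if }W_e=0,\\
3W_e&=H_1F^{(0)}_{H_1}+LF^{(0)}_L+eF^{(0)}_e&&\text{if }W_d=0 .
\end{align*}
On $\mathcal S$ the trilinear terms are therefore at least $-\frac23|A||\phi'|\,(\sqrt{V_F}+|\mu||\phi|)$. Completing the square in $\sqrt{V_F}$,
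\begin{equation}
V\ge\left(m^2-\tfrac19|A|^2\right)|\phi'|^2+V_D-\epsilon|\phi|^2 .
\end{equation}
Thus $V\le0$ requires $|\phi'|^2=O(\epsilon)|\phi|^2$. Then $H_2$ dominates, $V_D$ exceeds a positive constant times $|\phi|^4$, and so $|\phi|^2=O(\epsilon)$.

Every term containing $\chi$ is at least quadratic in $\chi$. In this small region we therefore have $V-V(0,H_1,H_2)\ge(m^2-o(1))|\chi|^2\ge0$. The Higgs potential $V(0,H_1,H_2)$ is smallest at the electroweak minimum, where it is negative. This proves the claim. The instability is invisible to any analysis confined to $\mathcal S$.

\subsection*{UFB-4 is nearly optimal}

On a D-flat configuration the sum of the mass terms is unchanged by
\[
m^2\to\tilde m^2=m^2-2m_L^2T_3+(2m_L^2-\alpha)Q_{\rm em},
\]
for any real $\alpha$. The shifted masses are
\begin{align}
\tilde m_\nu^2&=0,\qquad \tilde m_{e_L}^2=\alpha, & \tilde m_e^2&=M_l^2-\alpha,\nonumber\\
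\tilde m_{H_2^0}^2&=K, & \tilde m_{H_2^+}^2&=K-\alpha,\nonumber\\
\tilde m_{u_L}^2&=m_Q^2+\tfrac13m_L^2-\tfrac23\alpha, & \tilde m_u^2&=m_u^2-\tfrac43m_L^2+\tfrac23\alpha,\label{shift}\\
\tilde m_{d_L}^2&=m_Q^2+\tfrac13m_L^2+\tfrac13\alpha, & \tilde m_d^2&=m_d^2+\tfrac23m_L^2-\tfrac13\alpha .\nonumber
\end{align}
Assume $m_L^2,m_e^2>0$, and that the four squark entries are nonnegative at the value of $\alpha$ being used. This holds for all $0\le\alpha\le M_l^2$ if every squark mass is at least $1.3$ times the larger slepton mass. At $\alpha=M_l^2/2$ it also holds for degenerate sfermions.

Take $\alpha=M_l^2/2$. Then \emph{$\kappa\ge0$ whenever condition I holds, $K\ge0$, and}
\begin{equation}
|A_d-A_e|\le\tilde m_{d_L}+\tilde m_d+\sqrt2\,M_l .\label{suff}
\end{equation}

To prove this, consider condition II as it stands, and condition III after rotating to $H_1^-=0$. In both, put $p=d_LY_dd=-e_LY_ee$. Because $P_1=P_2=0$, the trilinear terms reduce to $2\re[(A_d-A_e)H_1^0p]$. For the same reason, each of the four fields $x=d_L,d,e_L,e$, contracted with its own F-term, gives $\pm H_1^0p$. Hence
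\[
2\tilde m_x|H_1^0p|\le\tilde m_x^2|x|^2+|F_x|^2 .
\]
The four terms $|F_x|^2$ are present in both $U_{\rm II}$ and $U_{\rm III}$. The remaining shifted mass terms are nonnegative, since $H_2^+$ has no mass term in either. Summing over $x$ and using (\ref{suff}) gives $U_{\rm II},U_{\rm III}\ge0$.

If all the assumed inequalities are strict, they survive a small common decrease of the squared masses, and so $\kappa>0$.

The necessary bound (\ref{ufb4}) reads $|A_d-A_e|^2\le2(1+r)(M_q^2/r+M_l^2)$. It coincides with (\ref{suff}) when $\tilde m_{d_L}=\tilde m_d$ and $r=M_q/M_l$. For a common sfermion mass $m$ and $\frac23\le r\le\frac32$, the true critical value in the full field space satisfies
\begin{equation}
4.88\,m<\left(\sqrt{\tfrac{11}6}+\sqrt{\tfrac76}+\sqrt6\right)m\ \le\ |A_d-A_e|_{\rm crit}\ \le\ 5\,m .
\end{equation}
There is no corresponding restriction on $A_u$.

\subsection*{The case $A_d=A_e$}

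Here the classification can be solved for squared masses of any sign. The trilinear terms vanish in $U_{\rm II}$ and $U_{\rm III}$, so only the mass terms need to be tested. We find that \emph{$\kappa\ge0$ if and only if condition I holds and the following seven quantities are nonnegative:}
\begin{gather}
3m_Q^2+m_L^2,\qquad 3m_d^2+2m_L^2,\qquad m_e^2+2m_L^2,\qquad m_{H_2}^2+m_L^2,\nonumber\\
4m_Q^2+m_u^2,\qquad 2m_d^2+m_u^2,\qquad 2m_e^2+3m_u^2 .
\end{gather}
They are necessary because they are the masses along the flat directions $QQQL$, $dddLL$, $LLe$, $H_2L$, $QQQQu$, $udd$ and $uuuee$ \cite{GKM}. For sufficiency, shift each squared mass by $\xi$ times the hypercharge of the field. In condition II, where $u=0$, take $\xi=2m_L^2$. In condition III take $\xi=\min(2m_L^2,\frac32m_u^2)$. The seven inequalities then make every shifted mass that occurs nonnegative.

\section{UFB constraints on flavor-mixing couplings}

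Let $Y_e={\rm diag}(\lambda_i)$, let $T_{ij}$ be an off-diagonal entry of $T_e$, and let $n$ be the remaining generation. Neglecting the smaller Yukawa coupling, the UFB bound of ref.~\cite{CD} is
\begin{equation}
|T_{ij}|\le\max(\lambda_i,\lambda_j)\,M,\qquad M^2=m_{L_i}^2+m_{e_j}^2+m_{L_n}^2 .\label{CDbound}
\end{equation}
It belongs to condition III. Condition II gives a stronger one, because $H_2$ is also available to cancel the D-terms.

\begin{description}
\item[UFB-5] \mbox{}\\
The soft terms are arbitrary. In condition II take
\[
|e_j|=|e_{Ln}|=1,\qquad |\nu_i|^2=z=1+h^2,\qquad H_1=(0,k).
\]
This is D-flat and has $P_1=0$. With $K=m_{H_2}^2+m_{L_i}^2$ and the best phase of $k$,
\[
U_{\rm II}=Kz+M^2-K+|k|^2(\lambda_i^2z+\lambda_j^2)-2|kT_{ij}|\sqrt z .
\]
Minimizing in $|k|$, we need
\begin{equation}
|T_{ij}|^2\le(Kz+M^2-K)\left(\lambda_i^2+\lambda_j^2/z\right)\qquad\text{for all }z\ge1 .
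\end{equation}
In particular $K\ge0$ and $M^2\ge0$. The right side is smallest at $z^2=(M^2-K)\lambda_j^2/(K\lambda_i^2)$ if this exceeds 1, and at $z=1$ otherwise. For $K=0$ one lets $z\to\infty$. All cases are summarized by
\begin{equation}
|T_{ij}|\le\lambda_j\sqrt\alpha+\lambda_i\sqrt{M^2-\alpha},\qquad
\alpha=\min\left\{K,\ \frac{\lambda_j^2M^2}{\lambda_i^2+\lambda_j^2}\right\}.\label{ufb5}
\end{equation}
\end{description}

The value $z=1$ reproduces (\ref{CDbound}), with the smaller Yukawa coupling restored. For $\lambda_j\gg\lambda_i$ and $m_{H_2}^2\le0$, however, the leading term of (\ref{ufb5}) is $\lambda_j(m_{H_2}^2+m_{L_i}^2)^{1/2}$. As (\ref{komatsu}) approaches saturation, the gain over (\ref{CDbound}) grows to the factor $\lambda_j/\lambda_i$. Table 1 illustrates this.

\begin{table}[h]
\caption{Upper bounds on $|T_{ij}|/(\lambda_jm)$ for a common slepton mass $m$, with $\lambda_1/\lambda_2=1/207$ and $\lambda_2/\lambda_3=1/16.8$.}
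\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 & ref.~\cite{CD} & \multicolumn{3}{c|}{UFB-5}\\ \cline{3-5}
 & & $m_{H_2}^2=0$ & $m_{H_2}^2=-\frac34m^2$ & $m_{H_2}^2=-m^2$\\ \hline
$T_{12}$ & 1.73 & 1.01 & 0.51 & 0.0084\\
$T_{23}$ & 1.73 & 1.08 & 0.60 & 0.10\\ \hline
\end{tabular}
\end{center}
\end{table}

The bound (\ref{ufb5}) cannot be improved. Take flavor-blind masses, $T_u=A_uY_u$, $T_d=AY_d$, and $T_e=AY_e$ apart from the single entry $T_{ij}$. Then $M=M_l$. Make the assumption stated after (\ref{shift}), with $\alpha$ given by (\ref{ufb5}). Then \emph{$\kappa\ge0$ if and only if condition I holds, $K\ge0$, and (\ref{ufb5}) is satisfied.}

Only sufficiency is left to prove. In $U_{\rm II}$ and $U_{\rm III}$ keep the mass terms, the trilinear terms and the slepton F-terms. These are $SU(2)$ invariant, so we may rotate to $H_1=(k,0)$. The trilinear terms proportional to the Yukawa matrices vanish. Since $0\le\alpha\le K$, all the masses (\ref{shift}) are nonnegative, including those of both components of $H_2$. Hence in both cases
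\[
U\ge\alpha|e_{Li}|^2+\lambda_j^2|ke_j|^2+(M^2-\alpha)|e_j|^2+\lambda_i^2|ke_{Li}|^2-2|kT_{ij}e_{Li}e_j| .
\]
The first two terms add up to at least $2\lambda_j\sqrt\alpha\,|ke_{Li}e_j|$. The next two add up to at least $2\lambda_i\sqrt{M^2-\alpha}\,|ke_{Li}e_j|$. So $U\ge0$ by (\ref{ufb5}), as claimed.

\section{Radiative corrections and final comments}

Everything proved above concerns the tree-level potential with fixed parameters. The customary way to include radiative corrections is to evaluate the parameters at a scale of the order of the largest field-dependent mass \cite{GRZ,CLM}. Eqs.~(\ref{ufb3new}) and (\ref{V4}) can be used directly in that prescription. The asymptotic bounds (\ref{ufb4}) and (\ref{ufb5}) apply at field values well above the finite Higgs value that generates them. In particular, $K$ in (\ref{ufb5}) must be taken at that scale and not at the weak scale. With running parameters, the UFB-3 bound depends only logarithmically on the linear term of the potential \cite{AS}. We therefore expect the numerical effect of (\ref{ufb3new}) to be modest in general.

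The condition $\kappa>0$ guarantees that a global minimum exists. It does not exclude a CCB minimum at finite field values, and we have not classified those. Conversely, a vacuum with $\kappa<0$ may still be long-lived, especially when the Yukawa couplings involved are small \cite{meta,Park}. We have not computed lifetimes for the new directions.

Within the tree-level problem, eq.~(\ref{kappa}) leaves only the marginal surface $\kappa=0$ undecided. For general flavor structure it is a minimization over flat directions rather than a closed formula. It does show that the list is closed: whenever $\kappa<0$, one of the curves constructed in sect.~3 exhibits the instability.

\end{document}
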